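# A short proof that the four complexities of a homogeneous polynomial progression agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuca proved that the Host–Kra, Weyl, true and algebraic complexities of a homogeneous polynomial progression coincide. We give a short proof. All three upper bounds follow from one inequality for arbitrary nilsequences, which we prove by choosing a graded Lie algebra of least dimension. The proof needs no theory of irrational sequences and no arithmetic regularity lemma. It also covers all ergodic systems, without Kuca's eligibility hypothesis.

## 1. The theorem

Let $t\ge1$, and let $P_0=0,P_1,\dots,P_t$ be distinct integer-valued polynomials vanishing at $0$. A *relation* of the progression $\vec P=(x+P_j(y))_{j=0}^t$ is a tuple $(Q_0,\dots,Q_t)\in\mathbb R[u]^{t+1}$ with
$$\sum_j Q_j(x+P_j(y))=0 .$$
The progression is *homogeneous* if every relation is a sum of relations of the form $(a_0u^k,\dots,a_tu^k)$.

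For bounded functions on an invertible ergodic system $(X,\mu,T)$, and on $\mathbb Z/p\mathbb Z$ with $p$ a large prime, put respectively
$$I(f_0,\dots,f_t)=\lim_{M\to\infty}\frac1M\sum_{y=1}^M\int\prod_jT^{P_j(y)}f_j\,d\mu,\qquad
\Lambda_p(f_0,\dots,f_t)=\frac1{p^2}\sum_{x,y\bmod p}\prod_jf_j(x+P_j(y)).$$

For $s\ge1$, let $\mathcal Z_s$ be the Host–Kra factor. Let $\mathcal Z_0$ be the rational Kronecker factor. As in [K2, §2.2], it is trivial for totally ergodic systems and is the factor of connected components for nilsystems. A factor $\mathcal Y$ is *characteristic at $i$* if $\mathbb E(f_i|\mathcal Y)=0$ implies $I(f_0,\dots,f_t)=0$. We write $\|\cdot\|_{U^k}$ for the Host–Kra seminorms, which on $\mathbb Z/p\mathbb Z$ are the Gowers norms.

Each complexity at the index $i$ is the least $s\ge0$ with the corresponding property below.

- $\mathcal A_i$: every relation has $\deg Q_i\le s$.
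- $\mathcal{HK}_i$: $\mathcal Z_s$ is characteristic at $i$ for all totally ergodic systems.
- $\mathcal W_i$: $\mathcal Z_s$ is characteristic at $i$ for all Weyl systems, that is, ergodic unipotent affine maps of compact abelian Lie groups.
- $\mathcal T_i$: for every $\varepsilon>0$ there are $\delta>0$ and $p_0$ such that $|\Lambda_p(f_0,\dots,f_t)|<\varepsilon$ whenever $p>p_0$, all $f_j$ are 1-bounded, and $\|f_i\|_{U^{s+1}}<\delta$.

**Theorem.** *If $\vec P$ is homogeneous, then for every $0\le i\le t$,*
$$\mathcal{HK}_i=\mathcal W_i=\mathcal T_i=\mathcal A_i\le t-1 .$$
*Moreover, $\mathcal Z_{\mathcal A_i}$ is characteristic at $i$ for every ergodic system.*

### Previous work

The displayed statement is due to Kuca [K2, Theorem 1.11]. It followed work on characteristic factors [FK, BLL, F, L3] and on true complexity [GW, GT1, P, K1]. Kuca obtained the last assertion under an extra hypothesis called eligibility [K2, Corollary 1.13]. I know of no other proof of his theorem. See [AS] for related quantitative results and [K3] for a recent survey.

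### What is new

The main contribution is the proof. Its core, Proposition 2, applies to nilsequences with no irrationality, equidistribution or periodicity assumption. This removes four parts of the original argument:

1. the commutator calculus that turns an orbit in a nilsystem into an irrational polynomial sequence [K2, §3];
2. the irrational periodic regularity lemma, and the deduction of true complexity from it, which [K2, §7] imports from [K1];
3. the quantitative counting theorem [K2, §§6, 8];
4. the separate computation of orbit closures in Weyl systems [K2, §11].

The removal of eligibility is a by-product.

The general plan of passing to nilsequences and testing with horizontal characters is that of [L3, GT1, K2]. Splitting off a rational factor to lower a dimension is an idea from [GT1, GT2], and our minimal graded algebra takes the place of Green–Tao irrationality. Polynomial sequences are also treated in the Lie algebra in [A, AS]. The examples giving the lower bounds are the usual polynomial phases.

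## 2. Standard tools

### Nilmanifolds

We identify a connected, simply connected nilpotent Lie group $G$ with its Lie algebra. The product is the finite Baker–Campbell–Hausdorff sum $a*b=a+b+\frac12[a,b]+\cdots$. Subalgebras are subgroups. A linear functional that kills all brackets is a group homomorphism, and we call it a *character*.

Every $G$ comes with a basis having rational structure constants, to which the word "rational" refers. A *lattice* is a discrete cocompact subgroup $\Gamma$ consisting of rational points, and $G/\Gamma$ is a *nilmanifold*. We use the following facts of Mal'cev [CG, Chapter 5].

- Every discrete cocompact subgroup is a lattice for a suitable basis.
- A lattice contains $q\mathbb Z^{\dim G}$ for some $q\ge1$.
- Rational conjugates and finite intersections of lattices are lattices.
- A lattice meets a rational subalgebra in a lattice, and projects to a lattice modulo a rational ideal.

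Polynomial maps into $G$ are polynomial in the vector space sense. A *filtration of order $s$* is a chain of rational subspaces $G=G_1\supseteq\dots\supseteq G_{s+1}=0$ with $[G_k,G_l]\subseteq G_{k+l}$. A polynomial is *adapted* to it if its coefficients of degree $k$ lie in $G_k$ for every $k\ge1$. These are the usual polynomial sequences, written in exponential coordinates.

### Quoted theorems

We use five general results. None involves homogeneity, relations or the value of any complexity. Results (A), (C), (D) and (E) also underlie the proof in [K2], and (B) is the easy converse of the inverse theorem.

**(A) Equidistribution** [GT2, Theorem 8.6 and erratum]. *Fix $G/\Gamma$, a continuous function $F$ on it, $d\ge1$ and $\varepsilon>0$. There is a finite set of nonzero rational characters of $G$ with the following property. If $g:\mathbb Z^2\to G$ is a polynomial of degree at most $d$ and*
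$$\limsup_{M\to\infty}\Big|\frac1{M^2}\sum_{w\in[1,M]^2}F(g(w)\Gamma)-\int F\Big|>\varepsilon,$$
*then $\eta\circ g$ is constant modulo $1$ for some $\eta$ in the set.*

This is the limit $M\to\infty$ of the equal-sides case of the cited theorem, which puts the nonconstant Taylor coefficients of $\eta\circ g$ within $O(1/M)$ of integers. As filtration, take $G_k$ to be the $\lceil k/d\rceil$-th term of the lower central series.

**(B) Uniform functions do not correlate with nilsequences** [EZ, Theorem 4.1]. *Fix $G/\Gamma$, a filtration of order $s\ge1$, a continuous $F$ and $\varepsilon>0$. There is a constant $C$ such that*
$$\limsup_{M\to\infty}\Big|\frac1M\sum_{n=1}^Mf(T^nz)F(g(n)\Gamma)\Big|\le C\|f\|_{U^{s+1}}+\varepsilon$$
*for every adapted $g$, every 1-bounded $f$ on any ergodic system, and every $z$ outside a null set depending only on $f$.*

The source treats smooth $F$. The term $\varepsilon$ comes from uniform approximation.

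**(C) Reduction to nilsystems** [HK1, HK2, L2]. *The limit $I$ exists. For all sufficiently large $k$, it is unchanged when each $f_j$ is replaced by $\mathbb E(f_j|\mathcal Z_k)$. The factor $\mathcal Z_k$ is an inverse limit of nilsystems.*

A nilsystem embeds in one whose group is connected and simply connected [L1, §1.11]. So a continuous function evaluated along an orbit of a nilsystem has the form $F(g(n)\Gamma)$, with $G/\Gamma$ as above, $F$ continuous and $g$ polynomial.

**(D) Control by some Gowers norm** [P, Proposition 2.2]. *For all sufficiently large $k$, we have $\Lambda_p(f_0,\dots,f_t)\to0$ as $p\to\infty$ and $\min_j\|f_j\|_{U^k}\to0$, uniformly over 1-bounded $f_j$.*

**(E) The inverse theorem** of [GTZ], in periodic form [M; CS, Theorem 1.7]. *Given $k\ge2$ and $\delta>0$, there are $c,C>0$ and finitely many nilmanifolds with the following property. If $f$ is 1-bounded on $\mathbb Z/p\mathbb Z$ and $\|f\|_{U^k}\ge\delta$, then*
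$$\Big|\frac1p\sum_{n=1}^pf(n)\overline{F(g(n)\Gamma)}\Big|\ge c$$
*for one of these nilmanifolds $G/\Gamma$, a 1-bounded $C$-Lipschitz $F$, and a polynomial $g$ of degree at most $C$ such that $g(n)\Gamma$ is $p$-periodic.*

## 3. Algebra and the lower bounds

Replacing every $P_j$ by $P_j-P_i$ changes neither the relations nor the averages. We may therefore assume that $i=0$. From now on $\vec P$ is homogeneous and $s=\mathcal A_0$.

**Lemma 1.**

1. *The spaces $W_k=\operatorname{span}_{\mathbb R}\{(x+P_j(y))^k:0\le j\le t\}$, for $k\ge1$, form a direct sum.*
2. *We have $s\le t-1$. If $s\ge1$, there are integers $a_j$ with $a_0\ne0$ such that $\sum_ja_jQ(x+P_j(y))=0$ whenever $\deg Q\le s$.*
3. *For $k>s$, the span of the vectors $((x+P_j(y))^k)_{j=0}^t$, with $x,y\in\mathbb Z$, contains $(1,0,\dots,0)$.*

*Proof.* Homogeneity says that the $u^k$-terms of any relation form a relation. This gives (1).

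If some relation has $\deg Q_0=k\ge1$, then $\sum_ja_j(x+P_j(y))^k=0$ for some $a_j$ with $a_0\ne0$. This is a rational linear system, so the $a_j$ can be taken to be integers. Differentiating in $x$ gives $\sum_ja_jQ(x+P_j(y))=0$ whenever $\deg Q\le k$. Choose $y$ so that the $P_j(y)$ are distinct. If $k\ge t$, then taking $x=0$ and $Q(u)=\prod_{j\ge1}(u-P_j(y))$ gives $a_0=0$, a contradiction. This proves (2).

If (3) failed, some vector $(a_j)$ with $a_0\ne0$ would be orthogonal to all the given vectors. Then $(a_ju^k)_j$ would be a relation with $\deg Q_0>s$. ∎

We now show that $\mathcal T_0,\mathcal W_0,\mathcal{HK}_0\ge s$. We may assume $s\ge1$. Take $a_j$ from Lemma 1(2) and write $e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$.

On $\mathbb Z/p\mathbb Z$, let $f_j(n)=e(a_jn^s/p)$. Then $\Lambda_p(f_0,\dots,f_t)=1$, while for large $p$
$$\|f_0\|_{U^s}^{2^s}=p^{-s}\sum_{n_1,\dots,n_s\bmod p}e(s!\,a_0n_1\cdots n_s/p)\le\frac{s-1}p .$$
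Hence $\mathcal T_0\ge s$.

For irrational $\alpha$, the map $T(z_1,\dots,z_s)=(z_1+\alpha,z_2+z_1,\dots,z_s+z_{s-1})$ is a totally ergodic Weyl system on $(\mathbb R/\mathbb Z)^s$. The last coordinate of $T^nz$ is $z_s+nz_{s-1}+\dots+\binom ns\alpha$, a polynomial of degree $s$ in $n$. So the functions $f_j(z)=e(a_jz_s)$ have $I(f_0,\dots,f_t)=1$. But $\|f_0\|_{U^s}^{2^s}$ is the iterated Cesàro limit of $e(a_0\alpha n_1\cdots n_s)$, which is $0$. Thus $\mathbb E(f_0|\mathcal Z_{s-1})=0$, and $\mathcal W_0,\mathcal{HK}_0\ge s$.

## 4. An inequality for nilsequences

To treat systems and cyclic groups together, we let sequences depend on an extra index $m$. For cyclic groups, $m$ will index the primes. For systems, nothing will depend on $m$.

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. Statements involving $m$ are required to hold only on a set of $m$ belonging to $\omega$. A *family* is a uniformly bounded sequence $f=(f_m)$ of functions on $\mathbb Z$ or $\mathbb Z^2$. Its mean is
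$$\mathbf E f=\lim_{m\to\omega}\ \lim_{M\to\omega}\ \big(\text{average of $f_m$ over $[1,M]$ or $[1,M]^2$}\big).$$
For a coset $S$ of $r\mathbb Z^2$, define $\mathbf E_S$ in the same way using $S\cap[1,M]^2$. For families on $\mathbb Z$, put
$$\langle f,f'\rangle=\mathbf E f\overline{f'},\qquad \|f\|_2=\langle f,f\rangle^{1/2},\qquad \Lambda(f_0,\dots,f_t)=\mathbf E\prod_jf_j(x+P_j(y)).$$

A *nilfamily* has the form $\phi_m(n)=F(g_m(n)\Gamma)$. Here $G/\Gamma$ and the continuous function $F$ do not depend on $m$, and the $g_m$ are polynomials of bounded degree. It has *order $s$* if the $g_m$ are adapted to one filtration of order $s$.

A *test family* is a 1-bounded family which, for some $q$, agrees with a nilfamily of order $s$ on each residue class modulo $q$. If $s=0$, this is just a fixed periodic sequence. If $s\ge1$, it is itself a nilfamily of order $s$, since the indicator of a residue class is a continuous function of $n/q\in\mathbb R/\mathbb Z$. Define the seminorm
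$$\|f\|_*=\sup_{\psi\text{ a test family}}|\langle f,\psi\rangle|\ \le\ \|f\|_2 .$$

**Proposition 2.** *Any 1-bounded nilfamilies $\phi_0,\dots,\phi_t$ satisfy*
$$|\Lambda(\phi_0,\dots,\phi_t)|^2\le\|\phi_0\|_* .$$

*Proof.* Passing to a product of nilmanifolds and truncating, write $\phi_{j,m}(n)=F_j(g_m(n)\Gamma)$ with $|F_j|\le1$.

We may assume $g_m(0)=0$. Indeed, write $g_m(0)=c_m*\lambda_m$ with $c_m$ bounded and $\lambda_m\in\Gamma$, and let $c=\lim_\omega c_m$. Replace $g_m$ by $c_m^{-1}*g_m*\lambda_m^{-1}$ and $F_j$ by $F_j(c\,\cdot)$. The resulting change in $\phi_{j,m}$ tends uniformly to $0$ along $\omega$.

Say that a sequence of numbers or polynomials has *bounded denominators* if the degrees are bounded and multiplication by one positive integer makes all coefficients integral. This property is preserved by $*$ and by fixed rational linear maps.

**Step 1. A minimal graded algebra.** The polynomials $G[u]$ form a nilpotent Lie algebra under the pointwise bracket. Call a subalgebra *graded* if it has the form
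$$L=V_1u\oplus V_2u^2\oplus\dots\oplus V_du^d$$
with rational subspaces $V_k\subseteq G$. Thus $[V_k,V_l]\subseteq V_{k+l}$, where $V_k=0$ for $k>d$. The $V_k$ need not be nested.

Choose a graded $L$ **of least dimension** for which there is a factorization
$$g_m=h_m*\gamma_m,\qquad h_m\in L,\qquad \gamma_m\in G[u]\text{ with bounded denominators}.\tag{1}$$
There is at least one candidate. Take $\gamma_m=0$ and the algebra generated by the spaces $Gu^k$ with $1\le k\le\sup_m\deg g_m$. It is finite-dimensional by nilpotence.

For $h\in L$ and $w=(x,y)\in\mathbb Z^2$, put
$$h^P(w)=\big(h(x+P_0(y)),\dots,h(x+P_t(y))\big)\in G^{t+1}.$$
For each $w$, the map $h\mapsto h^P(w)$ is a rational Lie algebra homomorphism. Let $H\subseteq G^{t+1}$ be the rational subalgebra generated by the images of all these maps.

**Step 2. Minimality forces equidistribution.** We claim that for every lattice $\Delta$ of $H$, every coset $S$ of any $r\mathbb Z^2$, and every continuous $\Theta$,
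$$\mathbf E_S\,\Theta(h_m^P(w)\Delta)=\int_{H/\Delta}\Theta.\tag{2}$$

Suppose not. Parametrize $S$ by $\mathbb Z^2$ and apply (A). Since the set in (A) is finite, there is one nonzero rational character $\eta$ of $H$ such that each $\eta\circ h_m^P$ is constant modulo $1$ on $S$. These polynomials in $x,y$ have bounded degree and no constant term. By interpolation on $S$, they have bounded denominators.

Let $\pi_k:L\to V_ku^k$ be the projection. Then
$$\eta\circ h_m^P=\sum_{k=1}^d\eta\circ(\pi_kh_m)^P .$$
The $k$-th summand lies in $W_k$, as one sees by extending $\eta$ linearly to $G^{t+1}$. By Lemma 1(1), the rational spaces $W_k$ form a direct sum, so the projections onto them are rational linear maps. Hence *each summand has bounded denominators*. This is the only use of homogeneity in the proposition.

Since $\eta\ne0$, there are $w$ and $k$ for which the rational functional
$$\chi(h)=\eta\big((\pi_kh)^P(w)\big)$$
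is nonzero on $L$. It is a character, because $\pi_k$ of a bracket is a sum of brackets of elements of $L$. It depends only on the $u^k$-term of $h$. So $\ker\chi$ is a graded subalgebra of smaller dimension than $L$.

By the previous paragraph but one, the numbers $\chi(h_m)$ have bounded denominators. Choose a rational $b\in L$ with $\chi(b)=1$, and set $\beta_m=\chi(h_m)b$. Then
$$g_m=(h_m*\beta_m^{-1})*(\beta_m*\gamma_m).$$
The first factor lies in $\ker\chi$ and the second has bounded denominators. This contradicts the choice of $L$ and proves (2).

**Step 3. A subgroup acting on coordinate $0$ alone.** Put
$$K_k=\sum_{l\ge k}V_l,\qquad K=K_1,\qquad N=K_{s+1}.$$
Then $[K_k,K_l]\subseteq K_{k+l}$ and $H\subseteq K^{t+1}$. So $N$ is a rational ideal of $K$, and the $h_m$ modulo $N$ are adapted to a filtration of order $s$ on $K/N$.

Let $k>s$ and $v\in V_k$. The vector space $H$ contains
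$$(vu^k)^P(x,y)=\big((x+P_j(y))^kv\big)_{j=0}^t$$
for all $x,y\in\mathbb Z$. By Lemma 1(3), it contains $(v,0,\dots,0)$. Therefore
$$N\times\{0\}^t\ \text{ is a rational ideal of }H.\tag{3}$$

**Step 4. The factor $\gamma_m$ is periodic.** Let $D$ be a common denominator for the $\gamma_m$. The map $(a,a')\mapsto a^{-1}*(a+a')$ is a rational polynomial that vanishes when $a'=0$. So for a sufficiently divisible $q$, it takes values in $\Gamma$ whenever $Da\in\mathbb Z^{\dim G}$ and $Da'\in q\mathbb Z^{\dim G}$.

Thus $\gamma_m(n)\Gamma$ depends only on the residues modulo $q$ of $n$ and of the coefficients of $D\gamma_m$. There are finitely many possibilities for the latter. On a set of $m$ in $\omega$, we therefore have $\gamma_m(n)\Gamma=z_n$ for one $q$-periodic sequence $(z_n)$.

The common stabilizer $\Gamma'$ of the $z_n$ in $K$ is the intersection of $K$ with finitely many rational conjugates of $\Gamma$. So it is a lattice of $K$. By (1),
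$$\phi_{j,m}(n)=\Phi_{j,n}(h_m(n)\Gamma'),\qquad\text{where }\Phi_{j,n}(a\Gamma')=F_j(az_n).$$

Let $\Psi_n$ be the function obtained by averaging $\Phi_{0,n}$ over each of the compact $N$-orbits in $K/\Gamma'$. It is a continuous 1-bounded function on $K/N\Gamma'$ and depends only on $n$ modulo $q$. By Step 3,
$$\psi_m(n)=\Psi_n(h_m(n)\Gamma')$$
is a test family.

**Step 5. Conclusion.** Let $\Delta=H\cap(\Gamma')^{t+1}$. Choose $r$ so that every $x+P_j(y)$ is constant modulo $q$ on each coset of $r\mathbb Z^2$. Fix such a coset $S$, and let $n_0,\dots,n_t$ be the corresponding residues. Write $\xi_0,\dots,\xi_t\in K/\Gamma'$ for the coordinates of a point $\xi\in H/\Delta$. By (2),
$$\mathbf E_S\prod_j\phi_j(x+P_j(y))=\int_{H/\Delta}\prod_j\Phi_{j,n_j}(\xi_j)\,d\xi .$$

By (3), we may integrate first over the orbits of $N\times\{0\}^t$. This replaces $\Phi_{0,n_0}$ by $\Psi_{n_0}$ and leaves the other factors unchanged. By Cauchy–Schwarz,
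$$\Big|\mathbf E_S\prod_j\phi_j(x+P_j(y))\Big|^2\le\int|\Psi_{n_0}(\xi_0)|^2\,d\xi=\int\Phi_{0,n_0}(\xi_0)\overline{\Psi_{n_0}(\xi_0)}\,d\xi=\mathbf E_S\,\phi_0(x)\overline{\psi(x)} .$$
The first equality uses the same integration over orbits, and the second uses (2) again. Averaging over the cosets $S$ gives
$$|\Lambda(\phi_0,\dots,\phi_t)|^2\le\langle\phi_0,\psi\rangle\le\|\phi_0\|_* .\qquad∎$$

## 5. The upper bounds

### Ergodic systems

Let $f_0,\dots,f_t$ be 1-bounded functions on an ergodic system, with $\mathbb E(f_0|\mathcal Z_s)=0$. We show that $I(f_0,\dots,f_t)=0$.

By (C), we may project all $f_j$ onto some $\mathcal Z_k$ with $k>s$. This preserves the hypothesis on $f_0$. Given $\varepsilon>0$, choose 1-bounded functions $F_j$, lifted from continuous functions on a nilsystem factor, with $\|f_j-F_j\|_{L^2(\mu)}\le\varepsilon$. Regard
$$f^z(n)=f_0(T^nz),\qquad \phi_j^z(n)=F_j(T^nz)$$
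as families independent of $m$. The following hold for all $z$ outside a null set that does not depend on $\omega$.

- The $\phi_j^z$ are 1-bounded nilfamilies.
- $\|f^z-\phi_0^z\|_2\le\varepsilon$, by Birkhoff's theorem.
- $\|f^z\|_*=0$. For $s\ge1$ this follows from (B), since $\|f_0\|_{U^{s+1}}=0$. For $s=0$ it follows from Birkhoff's theorem for the powers of $T$.

So $\|\phi_0^z\|_*\le\varepsilon$, and Proposition 2 gives $|\Lambda(\phi_0^z,\dots,\phi_t^z)|\le\sqrt\varepsilon$. Since $\omega$ is arbitrary,
$$\limsup_{M\to\infty}\Big|\frac1{M^2}\sum_{x,y=1}^M\prod_jF_j(T^{x+P_j(y)}z)\Big|\le\sqrt\varepsilon .$$
Integrate in $z$. Fatou's lemma and the invariance of $\mu$ give $|I(F_0,\dots,F_t)|\le\sqrt\varepsilon$. Hence $|I(f_0,\dots,f_t)|\le\sqrt\varepsilon+(t+1)\varepsilon$, and we let $\varepsilon\to0$.

Thus $\mathcal Z_s$ is characteristic at $0$ for every ergodic system. In particular, $\mathcal{HK}_0\le s$ and $\mathcal W_0\le s$.

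### Cyclic groups

Suppose that $\mathcal T_0>s$. Then there are primes $p_m\to\infty$ and 1-bounded $p_m$-periodic functions $f_{j,m}$ such that $\|f_{0,m}\|_{U^{s+1}}\to0$, while $|\Lambda_{p_m}(f_{0,m},\dots,f_{t,m})|$ stays bounded away from $0$.

Call a family $f$ *periodic* if each $f_m$ is $p_m$-periodic, and in that case put $\|f\|_{U^k}=\lim_\omega\|f_m\|_{U^k(\mathbb Z/p_m\mathbb Z)}$. On periodic families, $\Lambda=\lim_\omega\Lambda_{p_m}$. So
$$\|f_0\|_{U^{s+1}}=0,\qquad\Lambda(f_0,\dots,f_t)\ne0.\tag{4}$$
Fix $k\ge s+2$ large enough for (D), and let $\mathcal N$ be the vector space of periodic nilfamilies. We use the usual Hilbert space approximation.

**Lemma 3.** *For every 1-bounded periodic family $f$, there are 1-bounded $\phi^1,\phi^2,\ldots\in\mathcal N$ that are Cauchy in $\|\cdot\|_2$ and satisfy $\|f-\phi^l\|_{U^k}\to0$.*

*Proof.* Choose $\phi^l\in\mathcal N$ with $\|f-\phi^l\|_2\to\rho:=\inf_{\phi\in\mathcal N}\|f-\phi\|_2$. Composing with the nearest-point map onto the unit disc preserves $\mathcal N$ and does not increase the distance to $f$. So we may take the $\phi^l$ to be 1-bounded. They are Cauchy by the parallelogram law.

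For 1-bounded $\theta\in\mathcal N$, the element $\phi^l+\langle f-\phi^l,\theta\rangle\theta$ has distance at least $\rho$ from $f$. This gives
$$|\langle f-\phi^l,\theta\rangle|^2\le\|f-\phi^l\|_2^2-\rho^2.\tag{5}$$

Suppose $\|f-\phi^l\|_{U^k}>2\delta$, and apply (E) to each $\frac12(f_m-\phi^l_m)$. Along $\omega$ the nilmanifold is constant, and the Lipschitz functions converge uniformly by Arzelà–Ascoli. We obtain a 1-bounded $\theta\in\mathcal N$ with $|\langle f-\phi^l,\theta\rangle|\ge2c$, where $c>0$ depends only on $k$ and $\delta$. By (5), this is impossible for large $l$. ∎

Apply the lemma to each $f_j$, obtaining $\phi_j^l$. By (D) and multilinearity,
$$\Lambda(\phi_0^l,\dots,\phi_t^l)\to\Lambda(f_0,\dots,f_t).$$

By (4) and the monotonicity of Gowers norms, $\|\phi_0^l\|_{U^{s+1}}\to0$. Hence $\langle\phi_0^l,\psi\rangle\to0$ for each fixed test family $\psi$. For $s\ge1$, this follows from (B) applied to the rotations on $\mathbb Z/p_m\mathbb Z$. For $s=0$, the period of $\psi$ is coprime to $p_m$ for large $m$, so $|\langle\phi_0^l,\psi\rangle|\le\|\phi_0^l\|_{U^1}$.

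It follows that $|\langle\phi_0^l,\psi\rangle|=\lim_{l'}|\langle\phi_0^l-\phi_0^{l'},\psi\rangle|$ for every test family $\psi$. Therefore
$$\|\phi_0^l\|_*\le\limsup_{l'\to\infty}\|\phi_0^l-\phi_0^{l'}\|_2,$$
which tends to $0$ as $l\to\infty$. Proposition 2 now gives $\Lambda(f_0,\dots,f_t)=0$, contradicting (4).

Hence $\mathcal T_0\le s$. Together with Section 3, this proves the theorem. ∎
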